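\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ssl}{\mathfrak{sl}}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Determinantal representations and the nilpotent bicone]
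{On the determinantal representations of plane curves and the components of the nilpotent bicone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the irreducible components, with their multiplicities, of the scheme of
determinantal representations of an arbitrary complex plane curve. This solves, for $\ssl_n$,
the problem of finding the components of the nilpotent bicone and of the fibers of the
Mishchenko--Fomenko systems. In particular, the components of the bicone correspond to the
score sequences of tournaments with $n$ players. We also show that a plane curve has a
representation with invertible cokernel unless it is an even multiple of a curve of odd degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=\C[x,y,z]$ and let $f=f_1^{m_1}\cdots f_r^{m_r}\in S$ be a form of degree $n\ge 2$, where
the $f_i$ are irreducible and pairwise non-proportional. Put $d_i=\deg f_i$ and $N=\binom n2$.
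We write $C$ and $C_i$ for the subschemes $f=0$ and $f_i=0$ of $\PP^2$, and we make no assumption
on their singularities. A \textit{determinantal representation} of $f$ is an $n\times n$ matrix
$M$ of linear forms with $\det M=f$. These matrices form a scheme $D(f)$, the fiber over $f$ of
$\det:\Mat_n(S_1)\to S_n$. We choose the coordinates so that $f(0,0,1)=1$. Factoring out the
coefficient of $z$ in $M$ gives
\begin{equation}\label{eqP}
D(f)\simeq \SL_n\times P(f),\qquad
P(f)=\{(A,B)\in\gl_n^2 \mid \det(zI-xA-yB)=f\}.
\end{equation}
We call $M$ \textit{simple} if no matrix $g_1Mg_2$ with $g_1,g_2\in\GL_n$ is block triangular with
two square diagonal blocks of positive size. For $M=zI-xA-yB$, this means that $A$ and $B$ have no
common invariant subspace other than $0$ and $\C^n$.

The scheme $P(z^n)$ of pencils of nilpotent matrices is the \textit{nilpotent bicone} of $\ssl_n$.
Charbonnel and Moreau \cite{CM} proved that the nilpotent bicone of a reductive Lie algebra is a
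complete intersection, and obtained a lower bound for the number of its irreducible components by
induction from Levi subalgebras. If instead $A=a$ is a fixed regular matrix, that is, one having a
cyclic vector, the schemes
$$
F_a(f)=\{B\in\gl_n\mid (a,B)\in P(f)\}
$$
are the fibers of the \textit{Mishchenko--Fomenko system} of $a$. These fibers are equidimensional
\cite{Mo}, and Crooks and R\"oser \cite{CR} gave a recursive formula for the number of components
of the zero fiber. In both settings the induction does not account for the components which do not
come from a proper Levi subalgebra. To our knowledge, the problem of finding all the components
has remained open, for $\ssl_n$ as well, except in very small rank.

On the side of curves, the representations of a smooth curve $C$ correspond, up to equivalence, to
the complement of the theta divisor in its Jacobian, see \cite{V,B2}. For a nodal curve, Izosimov
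\cite{I} described the components in terms of orientations of the dual graph, a description which
goes back to Beauville \cite{B1}. For representations of more singular curves we refer to
\cite{KV}. We show that orientations give the answer for every curve, once the dual graph is
replaced by the following one. The graph $\Gamma(f)$ has the vertices $(i,j)$ with $1\le i\le r$
and $1\le j\le m_i$, and two distinct vertices $(i,j)$, $(i',j')$ are joined by $d_id_{i'}$ edges.
A \textit{score sequence} of $f$ is the family $t=(t_{ij})$ of outdegrees of an orientation of
$\Gamma(f)$ such that
$$
t_{i1}\ge t_{i2}\ge\dots\ge t_{im_i}\quad\text{for all } i.
$$
It is \textit{strong} if this orientation is strongly connected, a property which depends only
on $t$. Let $\Sigma(f)$ be the set of score sequences of $f$. Our first main result reads as
follows.

\begin{thm}\label{thm1}
There is a bijection $t\mapsto D_t$ from $\Sigma(f)$ onto the set of irreducible components of
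$D(f)$, with the following properties.
\begin{enumerate}
\item The component $D_t$ has dimension $n^2-1+3N$, and its multiplicity in $D(f)$ is
$$
\prod_{i=1}^r\ \prod_{j=1}^{m_i-1}\binom{m_i}{j}^{t_{ij}-t_{i,j+1}}.
$$
\item A general matrix in $D_t$ is simple if and only if $t$ is strong.
\end{enumerate}
\end{thm}

When $f$ is a product of linear forms, $\Gamma(f)$ is the complete graph on $n$ vertices, and its
orientations are the tournaments with $n$ players.

\begin{cor}\label{bicone}
The irreducible components of the nilpotent bicone of $\ssl_n$ are in bijection with the score
sequences $t_1\ge\dots\ge t_n$ of tournaments with $n$ players. For a general pair $(A,B)$ in the
component of $t$ and $1\le j\le n$, the kernel of $(xA+yB)^j$ is a subbundle of
$\OO_{\PP^1}^{\,n}$ of rank $j$ and degree
$$
\binom j2-(t_{n-j+1}+\dots+t_n).
$$
\end{cor}

Thus for $n=2,\dots,8$ the bicone has $1$, $2$, $4$, $9$, $22$, $59$, $167$ components. Among
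them, $0$, $1$, $1$, $3$, $7$, $21$, $61$ have a general pair which lies in no proper parabolic
subalgebra.

\begin{cor}\label{MF}
Let $a\in\gl_n$ be regular and assume that $f(x,0,z)=\det(zI-xa)$. Then the irreducible components
of $F_a(f)$ are in bijection with $\Sigma(f)$, with the multiplicities given in
Theorem \ref{thm1}. In particular, if $a$ has $n$ distinct eigenvalues, the number of components of
the fiber through $B=0$ is the number of forests on $n$ labelled vertices.
\end{cor}

The main point in Theorem \ref{thm1} is that every score sequence does occur. We deduce this from
an interpolation theorem, which is our second main result. An \textit{arc of length $\ell$ on
$C_i$} is the subscheme of length $\ell$ of a smooth curve germ which crosses $C_i$ transversally
at a smooth point of $C_{\rm red}$. For $k\in\Z_{\ge0}^r$ we put
$$
f^k=f_1^{k_1}\cdots f_r^{k_r},\qquad |k|=\deg f^k=k_1d_1+\dots+k_rd_r.
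$$
For a subspace $W\subset S_e$, let $W(-k)$ be the space of forms in $W$ divisible by $f^k$, and
let $W(-Z)$ be the space of those vanishing on a subscheme $Z\subset\PP^2$.

\begin{thm}\label{thm2}
Let $W\subset S_e$ be any subspace. Fix indices $i_1,\dots,i_q\in\{1,\dots,r\}$ and positive
integers $\ell_1,\dots,\ell_q$. Let $Z$ be the union of $q$ general arcs, the $b$-th of which has
length $\ell_b$ and lies on $C_{i_b}$. Then
$$
\dim W(-Z)=\max_{k\in\Z_{\ge0}^r}\Big(\dim W(-k)-\sum_{b=1}^q\max(\ell_b-k_{i_b},0)\Big).
$$
\end{thm}

The paper is arranged as follows. The facts we need on orientations and Hilbert schemes are
collected in \S2. Theorem \ref{thm2} is proved in \S3 and Theorem \ref{thm1} in \S4. The two
corollaries are derived in \S5. Finally, \S6 contains the proof of the following application,
which says exactly when the cokernel of a representation can be a line bundle on $C$.

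\begin{thm}\label{thm3}
The following are equivalent.
\begin{enumerate}
\item There is a determinantal representation of $f$ which has rank $n-1$ at every point of $C$.
\item The form $f$ is not an even power of a form of odd degree.
\end{enumerate}
\end{thm}

\section{Preliminaries}

We begin with the characterization of outdegrees, due to Landau for tournaments and to Hakimi in
general. For a set $U$ of vertices of a graph, $e(U)$ denotes the number of edges with both ends
in $U$.

\begin{thm}[\cite{La}, \cite{Ha}]\label{hakimi}
Let $\Gamma$ be a finite graph without loops, multiple edges being allowed. A family of integers
$(t_v)$, indexed by the vertices, is the family of outdegrees of an orientation of $\Gamma$ if and
only if $\sum_{v\in U}t_v\ge e(U)$ for every set $U$ of vertices, with equality for the set of all
vertices.
\end{thm}

For the graph $\Gamma(f)$ this takes the following form.

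\begin{lem}\label{score}
Let $t=(t_{ij})$ be integers with $t_{i1}\ge\dots\ge t_{im_i}$ for all $i$, and put
\begin{equation}\label{eqst}
s_{ij}=t_{ij}+\binom{d_i}2.
\end{equation}
Then $t\in\Sigma(f)$ if and only if $\sum_{i,j}s_{ij}=N$ and
\begin{equation}\label{eqL}
\sum_{i}\sum_{j>k_i}s_{ij}\ \ge\ \binom{n-|k|}2
\qquad\text{whenever } 0\le k_i\le m_i \text{ for all } i.
\end{equation}
In this case all $s_{ij}$ are non-negative, and $t$ is strong if and only if \eqref{eqL} is strict
for $0<|k|<n$.
\end{lem}

\begin{proof}
Let $U$ be a set which has, for each $i$, exactly $m_i-k_i$ vertices with first index $i$. Then
$$
e(U)+\sum_{(i,j)\in U}\binom{d_i}2=\binom{n-|k|}2 .
$$
Among these sets, the sum of the $s_{ij}$ over $U$ is smallest for $U=\{(i,j)\mid j>k_i\}$. So the
first claim follows from Theorem \ref{hakimi}, and $s_{ij}\ge t_{ij}\ge0$. For an orientation with
outdegrees $t$, the difference $\sum_{v\in U}t_v-e(U)$ is the number of edges leaving $U$. The
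orientation is strongly connected exactly when this number is positive for all non-empty proper
subsets $U$.
\end{proof}

Next we turn to the Hilbert scheme $\Hilb^N(C)$ of subschemes of $C$ of length $N$. It is the zero
scheme of the section defined by $f$ of the rank $N$ bundle on $\Hilb^N(\PP^2)$ with fibers
$H^0(\OO_Z(n))$.

\begin{thm}[Fogarty \cite{F}, Brian\c con \cite{Br}]\label{FB}
The scheme $\Hilb^N(\PP^2)$ is smooth and irreducible of dimension $2N$. The subschemes of length
$\ell$ supported at a given point of $\PP^2$ form an irreducible variety of dimension $\ell-1$.
\end{thm}

\begin{definition}
A \textit{type} is a family $s=(s_{ij})_{1\le i\le r,\ j\ge1}$ of non-negative integers with sum
$N$, such that $s_{i1}\ge s_{i2}\ge\cdots$ for all $i$. We denote by $X_s$ the set of subschemes
$Z\subset\PP^2$, supported at smooth points of $C_{\rm red}$, which for all $i,j$ have exactly
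$s_{ij}$ connected components of length $\ge j$ supported on $C_i$.
\end{definition}

The components of $\Hilb^N(C)$ were described by Luan \cite{Lu}; see also \cite[Chapter 9]{N} for
the sets $X_s$. The argument is short, so we give it here.

\begin{prop}\label{hilb}
Each set $X_s$ is irreducible of dimension $N$, and its general member is a disjoint union of arcs.
The irreducible components of $\Hilb^N(C)$ are the closures $\overline X_s$, where $s$ runs through
the types with $s_{ij}=0$ for $j>m_i$. They are pairwise distinct, and $\overline X_s$ has
multiplicity
$$
\prod_{i=1}^r\ \prod_{j=1}^{m_i-1}\binom{m_i}{j}^{s_{ij}-s_{i,j+1}}.
$$
\end{prop}

\begin{proof}
The subschemes of length $\ell$ supported at a single point form a locally trivial fiber bundle
over $\PP^2$. By Theorem \ref{FB}, its restriction to the part of $C_i$ where $C_{\rm red}$ is
smooth is irreducible of dimension $\ell$, and the arcs form a dense open subset of it. This gives
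the first claim. The same count shows that the subschemes of length $N$ which are supported on $C$
and meet the singular set of $C_{\rm red}$ form a set of dimension at most $N-1$.

Every component of $\Hilb^N(C)$ has dimension at least $2N-N=N$, so it is one of the sets
$\overline X_s$. These sets are distinct, because the $X_s$ are constructible and disjoint. An arc
of length $\ell$ on $C_i$ is contained in $C$ if and only if $\ell\le m_i$. This proves the second
claim.

Near such an arc, take analytic coordinates $(u,v)$ in which $C$ is given by $v^{m}=0$, where
$m=m_i$. The nearby subschemes of length $\ell$ have the ideals $(u-g(v),Q(v))$, where
$\deg g<\ell$ and $Q=v^\ell+q_1v^{\ell-1}+\dots+q_\ell$, and the coefficients of $g$ and $Q$ are
local coordinates on the Hilbert scheme. The equations of $\Hilb^\ell(C)$ are the $\ell$
coefficients of the remainder of $v^m$ modulo $Q$. They do not involve $g$, and their only common
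zero is $q_1=\dots=q_\ell=0$. If $q_j$ is given the weight $j$, they are homogeneous of degrees
$m,m-1,\dots,m-\ell+1$. Hence they define a scheme of length
$m(m-1)\cdots(m-\ell+1)/\ell!=\binom m\ell$ in the space of the $q_j$. Near a disjoint union of
arcs, the Hilbert scheme is analytically the product of the Hilbert schemes near the arcs, and the
formula follows.
\end{proof}

Finally we recall the Hilbert--Burch theorem in the linear case. Here $I_Z$ is the saturated
homogeneous ideal of $Z$. The value $n=1$, for which $Z$ is empty, is allowed.

\begin{prop}[Chapter 3, \cite{E}]\label{HB}
Let $Z\subset\PP^2$ be a subscheme of length $\binom n2$ with $(I_Z)_{n-2}=0$. Then $I_Z$ has a
minimal resolution
$$
0\to S(-n)^{n-1}\xrightarrow{\ M'\ }S(1-n)^n\to I_Z\to0,
$$
in which the last map is given by the signed maximal minors of $M'$. In particular
$\dim(I_Z)_{n-1}=n$ and $\dim (I_Z)_n=2n+1$, and $M'$ is unique up to the action of
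$\GL_n\times\GL_{n-1}$. Conversely, every $n\times(n-1)$ matrix of linear forms whose maximal
minors have only finitely many common zeros in $\PP^2$ arises in this way.
\end{prop}

\section{Proof of Theorem \ref{thm2}}

We first treat a single arc. For general curvilinear schemes whose support is unconstrained, there
is a lemma of Ciliberto and Miranda \cite{CiM}. Here the support has to stay on $C_i$, and the
order of vanishing along $C_i$ enters the answer. We write $W(-jC_i)$ for the space of forms in $W$
divisible by $f_i^j$.

\begin{lem}\label{arc}
For a general arc $\gamma$ of length $\ell$ on $C_i$, one has
$$
\dim W(-\gamma)=\max_{0\le j\le\ell}\big(\dim W(-jC_i)-\ell+j\big).
$$
\end{lem}

\begin{proof}
The image of $W(-jC_i)$ in $H^0(\OO_\gamma(e))$ has dimension at most $\ell-j$, so the inequality
$\ge$ holds for every arc. By semicontinuity it is enough to find one arc which satisfies the
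opposite inequality.

Take analytic coordinates $(u,v)$ at a point of $C_i$ where $C_{\rm red}$ is smooth, such that
$C_i$ is given by $v=0$. After trivializing $\OO(e)$, we regard $W$ as a space of holomorphic
functions of $(u,v)$. For $c=(c_0,\dots,c_{\ell-1})\in\C^\ell$ with $c_0$ small, and for
$0\le j\le\ell$, put
$$
u_c(v)=\sum_{a=0}^{\ell-1}c_av^a,\qquad
V_j(c)=\{h\in W\mid h(u_c(v),v)\equiv0 \bmod v^j\}.
$$
Then $V_0(c)=W$ and $V_\ell(c)=W(-\gamma_c)$, where $\gamma_c$ is the arc with ideal
$(u-u_c(v),v^\ell)$. Moreover $V_j(c)$ has codimension at most one in $V_{j-1}(c)$. Choose a ball
$\Omega\subset\C^\ell$ on which all the dimensions $\dim V_j(c)$ are constant. Then the $V_j$ are
holomorphic subbundles of the trivial bundle $W\times\Omega$. We claim that, for $1\le j\le\ell$,
\begin{equation}\label{eqclaim}
V_{j-1}=V_j\quad\Longrightarrow\quad V_j(c)=W(-jC_i)\ \text{ for all } c\in\Omega.
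\end{equation}

Assume that $V_{j-1}=V_j$, and let $c\mapsto h_c$ be a local holomorphic section of $V_j$.
Differentiating the congruence $h_c(u_c(v),v)\equiv0 \bmod v^j$ with respect to $c_a$, we get
\begin{equation}\label{eqdiff}
\frac{\partial h_c}{\partial c_a}(u_c(v),v)\equiv
-\,v^a\,\frac{\partial h_c}{\partial u}(u_c(v),v)\mod v^j .
\end{equation}
Note that $\partial h_c/\partial c_a$ belongs to $W$. Fix $c$, and let $b$ be the order at $v=0$ of
$(\partial h_c/\partial u)(u_c(v),v)$. If $b\le j-1$, we can take $a=j-1-b$ in \eqref{eqdiff}. The
left hand side then has order exactly $j-1$, so $\partial h_c/\partial c_a$ lies in $V_{j-1}(c)$
but not in $V_j(c)$, contrary to the assumption. Hence $b\ge j$, and \eqref{eqdiff} shows that
$\partial h_c/\partial c_a\in V_j(c)$ for all $a$.

Thus the subbundle $V_j$ is stable under all the derivations $\partial/\partial c_a$, which means
that the subspace $V_j(c)\subset W$ does not depend on $c\in\Omega$. An element $h$ of this
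subspace satisfies $h(u_c(v),v)\equiv0\bmod v^j$ for all $c\in\Omega$, and by analytic continuation
for all $c$ with $c_0$ small. Taking $c=(c_0,0,\dots,0)$ we see that $v^j$ divides $h$. Since $f_i$
is irreducible, $f_i^j$ divides $h$. The opposite inclusion is clear, and \eqref{eqclaim} is
proved.

Now let $j$ be the largest index in $\{1,\dots,\ell\}$ with $V_{j-1}=V_j$, and let $j=0$ if there
is no such index. The dimension drops by one at each later step. So for $c\in\Omega$ we obtain
$$
\dim W(-\gamma_c)=\dim V_j(c)-(\ell-j)=\dim W(-jC_i)-\ell+j. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The $b$-th arc imposes at most $\max(\ell_b-k_{i_b},0)$ conditions on $W(-k)$, which gives the
inequality $\ge$. We prove the opposite inequality by induction on $q$, for all $W$ at once. For
$q=0$ we take $k=0$.

Let $q\ge1$, and put $i=i_q$ and $\ell=\ell_q$. Let $Z'$ be the union of the first $q-1$ arcs,
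chosen so that the theorem holds for $Z'$ and each of the spaces $W(-jC_i)$, $0\le j\le\ell$. Let
$\gamma$ be a general arc of length $\ell$ on $C_i$ and $Z=Z'\cup\gamma$. By Lemma \ref{arc},
applied to $W(-Z')$, there is $j\in\{0,\dots,\ell\}$ such that
$$
\dim W(-Z)=\dim W'(-Z')-(\ell-j),\qquad\text{where } W'=W(-jC_i).
$$
By the choice of $Z'$, there is $k'\in\Z_{\ge0}^r$ such that
$$
\dim W'(-Z')=\dim W'(-k')-\sum_{b<q}\max(\ell_b-k'_{i_b},0).
$$
Let $k$ be obtained from $k'$ by replacing $k'_i$ with $\max(k'_i,j)$. Then $W'(-k')=W(-k)$, every
entry of $k$ is at least the corresponding entry of $k'$, and $\ell-j\ge\max(\ell-k_i,0)$.
Therefore
$$
\dim W(-Z)\le\dim W(-k)-\sum_{b=1}^q\max(\ell_b-k_{i_b},0).
$$
By semicontinuity this inequality holds for general $Z$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We will compare $D(f)$ with $\Hilb^N(C)$ by deleting the last column of the matrix. The next
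proposition ensures that no component is lost in this process. It is essentially known, see
\cite{CM,Mo}. The direct proof below adapts the dimension count for the global nilpotent cone in
\cite{Lau,CL}.

\begin{prop}\label{dim}
Every irreducible component of $P(f)$ has dimension $3N$ and contains a pair $(A,B)$ with $A$
regular.
\end{prop}

\begin{proof}
The scheme $P(f)$ is defined by $\binom{n+2}2-1$ equations in $2n^2$ variables, so all its
components have dimension at least $3N$.

Assume first that $f=z^n$. A pair $(A,B)\in P(z^n)$ defines a nilpotent map
$\varphi=xA+yB:\OO^n\to\OO(1)^n$ on $\PP^1$, and the kernels of its powers form a flag of
subbundles of $\OO^n$. Fix their ranks, that is, the generic Jordan type $\lambda$ of $\varphi$,
and let $Y$ be the variety of flags $V_\bullet$ in $\C^n$ with these dimensions. Its dimension
$\delta$ is at most $N$, with equality only if $\lambda$ has a single block. The total space of the
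cotangent bundle $\Omega_Y$ consists of the pairs $(V_\bullet,u)$ with $uV_j\subset V_{j-1}$ for
all $j$. The pairs with $V_j=\ker u^j$ for all $j$ form an open subset of it, which is a single
$\GL_n$-orbit.

Let $\X$ be the total space of $\Omega_Y\boxtimes\OO(1)$ over $Y\times\PP^1$. The map $\varphi$
together with its flag of kernels is a section $\sigma$ of $\X\to\PP^1$, which lies in the open
orbit over a general point of $\PP^1$. The bundle $E=\sigma^*T_{\X/\PP^1}$ is an extension
$$
0\to\sigma^*\Omega_Y\otimes\OO(1)\to E\to\sigma^*T_Y\to0,
$$
so it has rank $2\delta$ and degree $\delta$. The action of $\GL_n$ gives a generically surjective
map $\gl_n\otimes\OO\to E$. Hence the splitting type of $E$ has no negative entry, and
$h^0(E)=3\delta$. Now $H^0(E)$ is the tangent space at $\sigma$ to the scheme of sections of $\X$,
which is a countable union of schemes of finite type. It follows that the locally closed set of
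pairs of generic Jordan type $\lambda$ has dimension at most $3\delta$.

Consequently every component of $P(z^n)$ has dimension $3N$ and contains a pencil with a regular
member. The connected group $\GL_2$ acts by changing the basis of the pencil and preserves each
component. So each component contains a pair with $A$ regular.

For arbitrary $f$, consider the map $\chi(A,B)=\det(zI-xA-yB)$ on $\gl_n^2$, and let
$R\subset\gl_n^2$ be a closed cone. The local fiber dimension of $\chi|_R$ is upper semicontinuous
and invariant under scaling, so it is largest at the origin. Hence
$$
\dim (R\cap P(f))\le\dim(R\cap P(z^n)).
$$
Taking $R=\gl_n^2$ we get $\dim P(f)\le3N$. Taking for $R$ the set of pairs with $A$ not regular we
get $\dim(R\cap P(f))<3N$.
\end{proof}

Let $H\subset\Hilb^N(\PP^2)$ be the open set of subschemes $Z$ with $(I_Z)_{n-2}=0$, and put
$H(f)=H\cap\Hilb^N(C)$. Let $\M$ be the open set of $n\times(n-1)$ matrices of linear forms whose
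maximal minors have finitely many common zeros. Let $D^\circ(f)\subset D(f)$ be the open subscheme
of the matrices $M$ whose first $n-1$ columns form a matrix $M'\in\M$. For such $M$, let $Z(M)$ be
the subscheme defined by the maximal minors of $M'$. Proposition \ref{HB} and the expansion of
$\det M$ along the last column show that $Z(M)\in H(f)$ and
\begin{equation}\label{eqcoker}
\coker\big(M:S(-n)^n\to S(1-n)^n\big)\simeq I_{Z(M)}/(f).
\end{equation}

\begin{prop}\label{smooth}
The open subscheme $D^\circ(f)$ is dense in $D(f)$. The map $M\mapsto Z(M)$ is a smooth surjective
morphism $D^\circ(f)\to H(f)$ with irreducible fibers.
\end{prop}

\begin{proof}
Each component of $P(f)$ is stable under conjugation. By Proposition \ref{dim} it therefore
contains a pair with $Ae_j=e_{j+1}$ for $j<n$, where $(e_j)$ is the standard basis. On the line
$y=0$, the first $n-1$ columns of $zI-xA-yB$ are then the vectors $ze_j-xe_{j+1}$. Their maximal
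minors include $z^{n-1}$ and $\pm x^{n-1}$. So the common zero set of the maximal minors in $\PP^2$
misses a line, and is finite. In view of \eqref{eqP}, this proves the first claim.

By Proposition \ref{HB}, the maximal minors define a family of subschemes of constant length over
the smooth variety $\M$, hence a morphism $\pi:\M\to H$. It is surjective, and its fibers are
orbits of the connected group $\GL_n\times\GL_{n-1}$. For $Z\in H$ the evaluation map
$S_e\to H^0(\OO_Z(e))$ is bijective for $e=n-2$, hence surjective for $e\ge n-2$. So the spaces
$(I_Z)_e$, $e\ge n-2$, form subbundles $\I_e\subset S_e\otimes\OO_H$, and the kernel of the
surjection $S_1\otimes\I_{n-1}\to\I_n$ is a bundle of rank $n-1$. Local frames of this kernel and
of $\I_{n-1}$ give local sections of $\pi$, and there is such a section through every point of
$\M$. As $\M$ and $H$ are smooth, $\pi$ is smooth.

We now use the same letter for a bundle and its total space. The map $M\mapsto(Z(M),\det M)$, on
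all the square matrices with $M'\in\M$, is the composition
$$
\M\times S_1^{\,n}\longrightarrow\pi^*\I_n\longrightarrow\I_n .
$$
The first arrow is a surjection of vector bundles over $\M$, because the maximal minors generate
$I_Z$. The second is a base change of $\pi$. So the composition is smooth and surjective, with
irreducible fibers. It commutes with the two projections to $S_n$, whose fibers over $f$ are the
schemes $D^\circ(f)$ and $H(f)$. The second claim follows by base change.
\end{proof}

One more computation is needed for the claim (2) of Theorem \ref{thm1}.

\begin{lem}\label{residual}
Let $Z\in H(f)\cap X_s$ be a union of arcs. Let $0\le k_i\le m_i$ for all $i$, put $n'=n-|k|$, and
let $Z'$ be the subscheme with ideal $I_Z:f^k$. Then $Z'$ has length
$\ell'=\sum_i\sum_{j>k_i}s_{ij}$. The submodule of $I_Z/(f)$ annihilated by $f/f^k$ is
$f^kI_{Z'}/(f)$, and its dimension in degree $e\gg0$ is
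$$
n'(e-n+2)+\binom{n'}2-\ell'.
$$
\end{lem}

\begin{proof}
An arc of length $\ell$ on $C_i$ contributes $\max(\ell-k_i,0)$ to the length of $Z'$. The class of
$h\in I_Z$ is annihilated by $f/f^k$ if and only if $f^k$ divides $h$. The dimension in question is
thus $\dim S_{e-n+n'}-\ell'-\dim S_{e-n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
A smooth surjective morphism with irreducible fibers induces a bijection between the irreducible
components, and preserves their multiplicities. By Propositions \ref{smooth} and \ref{hilb}, the
components of $D(f)$ therefore correspond to the types $s$, with $s_{ij}=0$ for $j>m_i$, such that
a general $Z\in X_s$ lies on no curve of degree $n-2$.

We apply Theorem \ref{thm2} to such a union of arcs $Z\in X_s$ and to $W=S_{n-2}$. As the arcs on
$C_i$ have length at most $m_i$, the maximum is attained at some $k$ with $k_i\le m_i$ for all $i$.
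For these $k$ we have $\dim W(-k)=\binom{n-|k|}2$. Thus, for general $Z\in X_s$,
$$
\dim(I_Z)_{n-2}=\max_{0\le k_i\le m_i}\bigg(\binom{n-|k|}2-\sum_i\sum_{j>k_i}s_{ij}\bigg).
$$
This is zero if and only if \eqref{eqL} holds. By Lemma \ref{score}, the formula \eqref{eqst} gives
a bijection between $\Sigma(f)$ and the types with this property. We define $D_t$ as the closure of
the set of $M\in D^\circ(f)$ with $Z(M)\in X_s$. Its dimension is given by \eqref{eqP} and
Proposition \ref{dim}, and its multiplicity by Proposition \ref{hilb}. This proves (1).

For (2), let $M\in D_t$ be general, so that $Z=Z(M)$ is a union of arcs in $X_s$. Suppose first
that $M$ is not simple. After constant row and column operations we have
$$
M=\begin{pmatrix}M_1&*\\0&M_2\end{pmatrix},
$$
where $M_1$ has size $n'$ with $0<n'<n$. Up to a scalar, $\det M_1=f/f^k$ for some $k$ with
$|k|=n-n'$. Since $M_2$ is injective, $\coker M_1$ is a submodule of the module \eqref{eqcoker}. It
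is annihilated by $f/f^k$, and it has dimension $n'(e-n+2)$ in degree $e\gg0$. Lemma \ref{residual}
gives $\ell'\le\binom{n'}2$. So \eqref{eqL} is an equality for this $k$, and $t$ is not strong.

Conversely, suppose that \eqref{eqL} is an equality for some $k$ with $0<|k|<n$. In the notation of
Lemma \ref{residual}, the scheme $Z'$ has length $\binom{n'}2$, and $(I_{Z'})_{n'-2}=0$ because
$(I_Z)_{n-2}=0$. By Proposition \ref{HB}, the subspace
$$
U=f^k\,(I_{Z'})_{n'-1}\subset(I_Z)_{n-1}
$$
has dimension $n'$, and $S_1U=f^k(I_{Z'})_{n'}$ has dimension $2n'+1$ and contains $f$. By
\eqref{eqcoker}, the columns of $M$ form a basis of the kernel $K$ of
$$
S_1\otimes(I_Z)_{n-1}\to(I_Z)_n/\C f .
$$
The subspace $K\cap(S_1\otimes U)$ has dimension $3n'-2n'=n'$. In bases of $K$ and $(I_Z)_{n-1}$
which start with bases of $K\cap(S_1\otimes U)$ and $U$, the matrix $M$ is block triangular. Hence
$M$ is not simple.
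\end{proof}

\begin{ex}
Let $f$ be the square of an irreducible quadratic form. The graph $\Gamma(f)$ has two vertices and
four edges, so the score sequences are $(4,0)$, $(3,1)$ and $(2,2)$. Thus $D(f)$ has three
components, of multiplicities $16$, $4$ and $1$, and the last two contain simple matrices. The
corresponding schemes $Z(M)$ consist of $5$, $4$ and $3$ points of the conic, of which respectively
$1$, $2$ and $3$ carry a transversal tangent vector.
\end{ex}

\section{Application to pencils of matrices}

By \eqref{eqP}, the components of $P(f)$ are the sets $P_t$ with $D_t=\SL_n\times P_t$, for
$t\in\Sigma(f)$, and they have the same multiplicities as the $D_t$.

\begin{proof}[Proof of Corollary \ref{bicone}]
The first claim is the case $f=z^n$ of Theorem \ref{thm1}, where $s=t$. Let $(A,B)\in P_t$ be
general and $M=zI-xA-yB$. As a module over $\C[x,y]$, the cokernel \eqref{eqcoker} is free on $n$
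generators of degree $n-1$, and $z$ acts on it as $xA+yB$. By Lemma \ref{residual} with $k=n-j$,
the kernel of $z^j$ has dimension
$$
j(e-n+2)+\binom j2-(t_{n-j+1}+\dots+t_n)
$$
in degree $e\gg0$. On the other hand, if the subbundle $\ker(xA+yB)^j$ has rank $\rho$ and degree
$\delta$, this dimension is $\rho(e-n+2)+\delta$ by the Riemann--Roch theorem on $\PP^1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MF}]
Let $P(f)^{\rm reg}\subset P(f)$ be the open subscheme where $A$ is regular. It is dense by
Proposition \ref{dim}. The characteristic polynomial is a smooth map on the regular matrices, and
its fibers are conjugacy classes. So $(A,B)\mapsto A$ maps the scheme $P(f)^{\rm reg}$ to the
conjugacy class $\GL_n/G_a$ of $a$, where $G_a$ is the centralizer of $a$. Pulling back the
principal bundle $\GL_n\to\GL_n/G_a$, we see that
$$
\GL_n\times F_a(f)\to P(f)^{\rm reg},\qquad (g,B)\mapsto(gag^{-1},gBg^{-1}),
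$$
is a principal $G_a$-bundle. The group $G_a$ is connected, being open in the algebra $\C[a]$. Hence
$F_a(f)$ and $P(f)$ have corresponding components, with the same multiplicities.

If $a$ has distinct eigenvalues, the fiber through $B=0$ is $F_a(f)$ for $f=\det(zI-xa)$, a product
of $n$ distinct linear forms. Then $\Sigma(f)$ is the set of all score vectors of tournaments with
$n$ labelled players. By \cite{KW}, their number is the number of forests on $n$ labelled vertices.
\end{proof}

\begin{ex}
(1) For $t=(n-1,\dots,1,0)$ all the kernels in Corollary \ref{bicone} have degree zero, so they
come from subspaces of $\C^n$. This component consists of the pairs which are strictly upper
triangular in a common basis. Its multiplicity is $\prod_{j=1}^{n-1}\binom nj$.

(2) For $n=3$ there is exactly one more component. It corresponds to $t=(1,1,1)$, has multiplicity
one, and contains the classical pencil
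$$
\begin{pmatrix}0&x&0\\ y&0&x\\ 0&-y&0\end{pmatrix},
$$
which is not triangularizable, see \cite{MOR}.

(3) For $n=2,\dots,6$ and $a$ with distinct eigenvalues, the fiber through $B=0$ has $2$, $7$,
$38$, $291$, $2932$ components. Only $n!$ of them come from the Borel subalgebras containing $a$.
\end{ex}

\begin{rk}
The multiplicities in Theorem \ref{thm1} have the same form as those found by Hausel and Hitchin
\cite{HH} for certain components of the global nilpotent cone. Our argument relies on the
Hilbert--Burch theorem and is specific to type $A$. It does not determine the components of the
nilpotent bicone of the other simple Lie algebras.
\end{rk}

\section{Proof of Theorem \ref{thm3}}

Call $t\in\Sigma(f)$ \textit{level} if $t_{ij}$ depends only on $i$. We first show that the
condition (1) holds if and only if there is a level score sequence.

Having rank at least $n-1$ at all points of $\PP^2$ is an open condition on $M$. So (1) holds if
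and only if this condition is satisfied by a general matrix $M$ in some component $D_t$. By
\eqref{eqcoker}, it then means that the ideal of $Z(M)$ in $\OO_C$ is locally principal. At an arc
of length $\ell$ on $C_i$ this ideal is $(u,v^\ell)/(v^{m_i})$ in suitable local coordinates, and it
is principal if and only if $\ell=m_i$. All the arcs on $C_i$ have length $m_i$ if and only if
$s_{i1}=\dots=s_{im_i}$, which proves our claim.

Let $\mu=\gcd(m_1,\dots,m_r)$. The condition (2) fails if and only if $\mu$ is even and $n/\mu$ is
odd. Since $N/\mu=(n/\mu)(n-1)/2$, it follows that (2) holds if and only if $\mu$ divides $N$. If
$t$ is level, then $N=\sum_im_is_{i1}$, so $\mu$ divides $N$. Hence (1) implies (2).

Conversely, assume that $N=\sum_im_i\sigma_i$ for some integers $\sigma_i$, and put $n_i=m_id_i$.
As $N=\sum_i\binom{n_i}2+\sum_{i<i'}n_in_{i'}$, there are integers $w_{ii'}$, for $i\ne i'$, such
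that
$$
w_{ii'}+w_{i'i}=n_in_{i'}\qquad\text{and}\qquad
\binom{n_i}2+\sum_{i'\ne i}w_{ii'}=m_i\sigma_i .
$$
Indeed, starting from any solution of the first set of equations, we can satisfy the second one for
each $i<r$ by changing $w_{ir}$ and $w_{ri}$, and it then holds for $i=r$ as well. For $i<i'$ we
now replace $w_{ii'}$ by its remainder modulo $n_in_{i'}$, and change $w_{i'i}$ so as to keep their
sum. After this we have $0\le w_{ii'}\le n_in_{i'}$ for all $i\ne i'$, and
$\binom{n_i}2+\sum_{i'\ne i}w_{ii'}$ is still divisible by $m_i$. So the numbers
$$
t_{ij}=\frac1{m_i}\bigg(\binom{n_i}2+\sum_{i'\ne i}w_{ii'}\bigg)-\binom{d_i}2
=\frac{(m_i-1)d_i^2}2+\sum_{i'\ne i}\frac{w_{ii'}}{m_i}
$$
are integers which do not depend on $j$.

We share each edge of $\Gamma(f)$ between its two ends as follows. An edge between $(i,j)$ and
$(i,j')$ gives $1/2$ to each end. An edge between $(i,j)$ and $(i',j')$ with $i\ne i'$ gives
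$w_{ii'}/(n_in_{i'})$ to $(i,j)$ and $w_{i'i}/(n_in_{i'})$ to $(i',j')$. The two shares of an edge
are non-negative and add up to $1$, and the vertex $(i,j)$ receives $t_{ij}$ in total. Hence
$\sum_{v\in U}t_v\ge e(U)$ for every set $U$ of vertices, with equality for the set of all
vertices. By Theorem \ref{hakimi}, $t$ is a level score sequence. Thus (2) implies (1). \qed

\begin{rk}
For $f=z^n$, Theorem \ref{thm3} says that there is a two-dimensional space of nilpotent $n\times n$
matrices whose non-zero members all have rank $n-1$ if and only if $n$ is odd. For the parity
condition in this case, see \cite{CRT}. The proof shows in addition that, for odd $n$, the bases of
these spaces form a dense open subset of a single component of the nilpotent bicone. By
Theorem \ref{thm1}, it is the only component of multiplicity one.
\end{rk}

\end{document}
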